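\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pm}{\mathbb P_m}
\newcommand{\Pbar}{\overline{\mathbb P}_m}
\newcommand{\Mm}{\mathbb M_m}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\altPhi}{\widehat{\Phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}[1]{(\mathrm L_{#1})}

\title[One-sided data processing and barycenters]
{One-sided data processing and barycenters of alternative-mean trace
divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

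\begin{document}

\begin{abstract}
Let $\altPhi_f$ be the alternative-mean trace divergence of a nontrivial
normalized operator monotone function $f$, and put
\[
G(x)=f(x)^2-cx^2,\qquad c=\lim_{x\to\infty}f(x)^2/x^2.
\]
We prove that operator monotonicity of $G$ is equivalent to each of the
following properties, required in all matrix sizes: data processing under
unital positive trace-preserving maps that fix the first argument,
convexity in the second argument, and uniqueness of barycenters. This
solves an open problem of Vuong, Shudo and Osaka. It also splits their
data-processing theorem into two one-sided statements, and we show that
separate convexity on real qubit states already forces full data
processing. If all weighted pairs of $m\times m$ matrices have unique
barycenters, then $G$ is matrix concave of order $m-1$. This order is
optimal, and no single size is a complete test for uniqueness. Finally,
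every data set has a positive definite barycenter if and only if $G$ is
operator monotone or $(f^2)'$ is unbounded near zero.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Mm$ for the complex $m\times m$ matrices, $\Pm$ for the positive
definite ones and $\Pbar$ for the positive semidefinite ones. If $A\in\Pm$
and $X\in\Pbar$, the equation $RAR=X$ has exactly one solution in $\Pbar$,
namely
\[
R_A(X):=A^{-1/2}\bigl(A^{1/2}XA^{1/2}\bigr)^{1/2}A^{-1/2}.
\]
This is the geometric mean $A^{-1}\sharp X$. Throughout the paper,
$f:(0,\infty)\to(0,\infty)$ is operator monotone, normalized by $f(1)=1$,
and different from the functions $1$ and $x$. Then $s:=f'(1)\in(0,1)$. We
extend $f$ continuously to $0$. Vuong, Shudo and Osaka \cite{VSO} introduced
the divergence
\[
\altPhi_f(A,X):=(1-s)\Tr A+s\Tr X-\Tr\bigl(Af(R_A(X))^2\bigr).
\]
Its last term is the trace of an alternative mean in the sense of Dumitru,
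Franco, Kim and Czerwi\'nska; see \cite[Section~1]{VSO}. For $f(x)=\sqrt x$
it is half the squared Bures--Wasserstein distance $d_{\rm BW}^2$.

A \emph{data set} of size $m$ consists of $A_1,\dots,A_n\in\Pm$ and positive
weights $w_1,\dots,w_n$ with sum one. It is a \emph{weighted pair} if $n=2$.
A \emph{barycenter} of the data set is a global minimizer over $\Pbar$ of
\[
\mathcal E_f(X):=\sum_{j=1}^nw_j\altPhi_f(A_j,X).
\]
Our results are expressed through the \emph{residual}
\begin{equation}\label{eq:residual}
G(x):=f(x)^2-cx^2,\qquad c:=\Bigl(\lim_{x\to\infty}\frac{f(x)}x\Bigr)^2.
\end{equation}
We abbreviate ``matrix concave of order $m$ on $(0,\infty)$'' to
\emph{$m$-concave}, and use \emph{$m$-monotone} in the same way.

\subsection*{Relation to recent work}
The central theorem of \cite{VSO} concerns the exact data-processing
inequality (exact DPI), which asks that
\begin{equation}\label{eq:dpi}
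\altPhi_f(\Psi(A),\Psi(B))\le\altPhi_f(A,B)
\end{equation}
for all positive trace-preserving maps $\Psi$, whenever the four matrices
are positive definite. By \cite[Theorem~4.1]{VSO}, exact DPI is equivalent
to joint convexity, and holds only for multiples of $d_{\rm BW}^2$. Dinh,
Huang, Ibrahim and Vuong \cite[Theorems~3.3 and~4.4]{DHIV} extended this to
$\Tr(AH(A^{-1}\sharp B))$ with a continuous kernel $H\ge0$, $H(1)=0$. They
tested joint convexity on real qubit states and found the best constants in
the relaxed inequalities. In these results both arguments vary at once.

For barycenters, \cite[Theorem~5.7]{VSO} shows that $m$-concavity of $G$ is
sufficient for uniqueness and positive definiteness in size $m$. A converse
was obtained there for the powers $f(x)=x^t$ \cite[Theorem~5.10]{VSO}. The
paper ends with the problem of characterizing all $f$ for which every data
set, in every size, has a unique positive definite minimizer
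\cite[Section~6]{VSO}. We know of no later progress on this problem.

Two of our tools have close precedents. First, we use nearly singular pairs
along which the limit of $\altPhi_f$ retains a free parameter. In size two
this family appears in \cite[Lemma~3.1]{DHIV}, where exact DPI forces the
limit to be constant in the parameter. We work with corank one in every
size, follow the barycenters to the limit, and show that uniqueness forces
monotonicity in the parameter. Second, this monotonicity leads to
conditionally positive definite Loewner matrices. Their connection with
operator monotonicity and convexity is due to Horn \cite{Horn}, Donoghue
\cite[Chapter~XV]{Donoghue}, Bhatia--Sano \cite{BS} and Hiai--Sano
\cite{HS}. Our examples in fixed size use the divided-difference method of
Hein\"avaara \cite{H18,H19}.

\subsection*{Main results}
Theorem~\ref{thm:main} shows that the following properties, each required
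in all sizes, hold exactly when $G$ is operator monotone:
\begin{itemize}
\item inequality \eqref{eq:dpi} for unital positive trace-preserving maps
with $\Psi(A)=A$;
\item convexity of $\altPhi_f(A,\cdot)$;
\item existence of exactly one minimizer of $\mathcal E_f$.
\end{itemize}
In the last property one may minimize over the open or the closed cone, and
weighted pairs suffice. This solves the problem of \cite{VSO}. Exact DPI is
the conjunction of this one-sided property and its mirror image.
Theorem~\ref{thm:two-sided} shows that it already follows from
\emph{separate} convexity on real qubit states, or from uniqueness of left
and right barycenters of weighted pairs in $\mathbb P_2$.

In a fixed size $m\ge2$, Theorem~\ref{thm:fixed} supplies the second
implication in
\begin{equation}\label{eq:chain}
\begin{aligned}
G\text{ is $m$-concave}
&\ \Longrightarrow\ \text{barycenters are unique in size $m$}\\
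&\ \Longrightarrow\ G\text{ is $(m-1)$-concave}.
\end{aligned}
\end{equation}
By Theorem~\ref{thm:sharp}, neither implication can be reversed for any
$m\ge2$.

We also settle existence in the open cone. Every data set has a positive
definite barycenter if and only if $G$ is operator monotone or $(f^2)'$ is
unbounded on $(0,1)$ (Corollary~\ref{cor:trichotomy}). For $f(x)=x^t$ with
$1/2<t<1$, some weighted pair in $\mathbb P_2$ has only singular
barycenters.

Section~\ref{sec:loewner} collects the scalar facts, and
Section~\ref{sec:boundary} analyzes nearly singular pairs.
Section~\ref{sec:barycenters} applies this analysis to barycenters. The
classifications are proved in Section~\ref{sec:dpi}, and the sharpness of
\eqref{eq:chain} in Section~\ref{sec:sharp}.

\section{The residual and its Loewner matrices}\label{sec:loewner}

Put $q:=f^2$, and define $\phi$ and the continuous function $\rho=\rho_f$ on
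$[0,\infty)$ by
\[
\phi(x):=(1-s)+sx^2-q(x)=(x-1)^2\rho(x).
\]
Both are real analytic on $(0,\infty)$. With $R=R_A(X)$, the identity
$\Tr X=\Tr(AR^2)$ gives
\begin{equation}\label{eq:master}
\altPhi_f(A,X)=\Tr(A\phi(R))=(1-s)\Tr A+(s-c)\Tr X-\Tr(AG(R)).
\end{equation}
This function is continuous on $\Pm\times\Pbar$. We use the following
results of Vuong, Shudo and Osaka.

\begin{proposition}[{\cite[Theorems~2.4, 4.1, 5.7 and
Proposition~5.1]{VSO}}]\label{prop:known}
\leavevmode
\begin{enumerate}
\item[\rm(a)] $s(1-s)\le\rho\le1$.
\item[\rm(b)] Exact DPI holds if and only if $\rho$ is constant. In that
case $\altPhi_f=\rho\,d_{\rm BW}^2$.
\item[\rm(c)] Every data set has a barycenter, and
$\inf_{\Pm}\mathcal E_f=\min_{\Pbar}\mathcal E_f$.
\item[\rm(d)] If $G$ is nonnegative, nonconstant and $m$-concave, then every
data set of size $m$ has exactly one barycenter, and it lies in $\Pm$.
\end{enumerate}
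\end{proposition}

The first two hypotheses in (d) always hold. Indeed, $f$ is concave, so
$f(x)/x$ decreases to a limit that is at most $s$. Hence $G\ge0$ and
$G'(1)=2(s-c)>0$. By (c), the minimizers of $\mathcal E_f$ over $\Pm$ are
exactly the positive definite barycenters. By (a),
\begin{equation}\label{eq:coercive}
\frac{\altPhi_f(A,X)}{s(1-s)}\ge\bigl\|(R-I)A^{1/2}\bigr\|_{\rm HS}^2
\ge\bigl(\sqrt{\Tr X}-\sqrt{\Tr A}\bigr)^2,
\end{equation}
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. We also note that
$\phi(0)>0$, and that $\phi$ is nondecreasing on $[1,\infty)$, because
$f(x)\le x$ and $f'(x)\le s$ there.

Square brackets denote divided differences. For a smooth function $g$ and
$R=\diag(r_1,\dots,r_m)\in\Pm$, the Daleckii--Krein formulas
\cite[Section~V.3]{Bhatia} read
\begin{equation}\label{eq:DK}
Dg(R)[Z]_{ij}=g[r_i,r_j]Z_{ij},\qquad
\tfrac12D^2g(R)[Z,Z]_{ij}=\sum_lg[r_i,r_j,r_l]Z_{il}Z_{lj}.
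\end{equation}

\begin{definition}
Let $m\ge2$. Condition $\Lo m$ holds if
\[
\sum_{i,j=1}^m\xi_i\xi_j\,q[x_i,x_j]\ge0
\]
for all $x_1,\dots,x_m>0$ and all $\xi\in\mathbb R^m$ with $\sum_i\xi_i=0$.
\end{definition}

The corresponding sum vanishes for polynomials of degree at most two. Thus
$q$ may be replaced by $G$ or by $-\phi$. The second part of the next lemma
is a variant of results in \cite{Horn,Donoghue,HS}. We include its short
proof.

\begin{lemma}\label{lem:loewner}
If $\Lo m$ holds, then $G$ is $(m-1)$-concave. Moreover, the following are
equivalent: $\Lo m$ holds for every $m$; $G$ is operator monotone; $-\rho$
is operator monotone.
\end{lemma}

\begin{proof}
Let $\eta\in\mathbb R^{m-1}$, and let $x_m=t$ differ from
$x_1,\dots,x_{m-1}$. Put $\xi_i=\eta_i/(x_i-t)$ for $i<m$ and
$\xi_m=-\sum_{i<m}\xi_i$. Since
\[
G[x_i,x_j]-G[x_i,t]-G[t,x_j]+G[t,t]=(x_i-t)(x_j-t)\,G[x_i,x_j,t,t],
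\]
we have
\begin{equation}\label{eq:reduction}
\sum_{i,j\le m}\xi_i\xi_j\,G[x_i,x_j]
=\sum_{i,j<m}\eta_i\eta_j\,G[x_i,x_j,t,t].
\end{equation}
The right-hand side is the derivative of
$k(t):=\sum_{i,j<m}\eta_i\eta_jG[x_i,x_j,t]$. So $\Lo m$ makes $k$
nondecreasing on $(0,\infty)$. As $G(t)=o(t^2)$,
\[
G[x_i,x_j,t]=\frac{G(t)-G(x_i)-G[x_i,x_j](t-x_i)}{(t-x_i)(t-x_j)}
\longrightarrow0\qquad(t\to\infty).
\]
Hence $k\le0$, that is, $(G[x_i,x_j,t])_{i,j<m}\preceq0$ for every $t>0$. By
\eqref{eq:DK}, $D^2G(R)[Z,Z]\preceq0$ for $R\in\mathbb P_{m-1}$ and
Hermitian $Z$. Thus $G$ is $(m-1)$-concave.

If every $\Lo m$ holds, then $G$ is nonnegative and operator concave, hence
operator monotone \cite[Theorem~V.2.5]{Bhatia}. The converse follows from
Loewner's criterion: a smooth function $g$ is operator monotone if and only
if all matrices $(g[x_i,x_j])$ are positive semidefinite. Finally,
$\rho(x)=\phi[1,1,x]$, so $-\rho[x_i,x_j]=G[x_i,x_j,1,1]$. By
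\eqref{eq:reduction} and continuity, $-\rho$ is operator monotone if and
only if the inequality in $\Lo m$ holds for every $m$ whenever $x_m=1$. This
is no restriction, since the node $1$ can be appended with coefficient zero.
\end{proof}

\section{Nearly singular pairs}\label{sec:boundary}

\begin{definition}
A \emph{boundary triple} $(A_0,S_0,z)$ of size $m\ge2$ consists of a unit
vector $z\in\mathbb R^m$ and real matrices $A_0,S_0\in\Pbar$ such that
$\ker A_0=\mathbb Cz$, $S_0$ is singular, and the compression $S_0'$ of
$S_0$ to $z^\perp$ is positive definite.
\end{definition}

Fix such a triple. For $\sigma\ge0$ put
\[
S_\sigma:=S_0+\sigma zz^*,\qquad h(\sigma):=\Tr\bigl(A_0\phi(S_\sigma)\bigr).
\]
Then $\det S_\sigma=d\sigma$, where $d:=\det S_0'>0$. The matrix
$S_\sigma A_0^{1/2}$ does not depend on $\sigma$. Hence neither does
$X_0:=S_\sigma A_0S_\sigma$, and Proposition~\ref{prop:known}(a) gives
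\[
0\le h(\sigma)\le M:=\Tr\bigl(A_0(S_0-I)^2\bigr).
\]
Let $y$ be a real unit vector spanning $\ker S_0$. Then $y^*z\ne0$. Also
$\ker X_0=\mathbb Cy$, because $X_0=S_1A_0S_1$ has rank $m-1$.

\begin{lemma}\label{lem:h-monotone}
If $h$ is nonincreasing for every boundary triple of size $m$, then $\Lo m$
holds.
\end{lemma}

\begin{proof}
Let $R=\diag(x_1,\dots,x_m)\in\Pm$ and let $z$ be a real unit vector. Put
\begin{equation}\label{eq:fibre}
\sigma_*:=(z^*R^{-1}z)^{-1},\qquad S_0:=R-\sigma_*zz^*.
\end{equation}
Then $S_0$ is positive semidefinite and singular, it is definite on
$z^\perp$, and $S_{\sigma_*}=R$. Now take $z=m^{-1/2}(1,\dots,1)^T$, a real
vector $\xi\perp z$, and $A_0=\xi\xi^*+\delta(I-zz^*)$ with $\delta>0$. By
\eqref{eq:DK},
\[
0\ge h'(\sigma_*)=\Tr\bigl(A_0D\phi(R)[zz^*]\bigr)
=\frac1m\sum_{i,j}\xi_i\xi_j\,\phi[x_i,x_j]+O(\delta).
\]
Let $\delta\downarrow0$.
\end{proof}

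We next perturb $A_0$ and $X_0$ into $\Pm$. For $\eps>0$ and $b\ge0$ put
\[
A(\eps):=A_0+\eps\theta zz^*,\qquad B(\eps,b):=X_0+\eps b^2yy^*,\qquad
\theta:=\frac{\det(X_0+yy^*)}{d^2\det(A_0+zz^*)}.
\]
The choice of $\theta$ gives $\det B(\eps,b)=d^2b^2\det A(\eps)$. For
$X\in\Pbar$ define
\[
\sigma_\eps(X):=\frac1d\det R_{A(\eps)}(X)
=\frac1d\Bigl(\frac{\det X}{\det A(\eps)}\Bigr)^{1/2}.
\]
Then $\sigma_\eps(B(\eps,b))=b$, and
$\sigma_\eps(X)=b\det R_{B(\eps,b)}(X)$ when $b>0$.

\begin{lemma}\label{lem:limit}
Let $\eps_k\to0$, and let $X_k\in\Pbar$ satisfy $X_k\to X_0$ and
$\sigma_{\eps_k}(X_k)\to\sigma\in[0,\infty)$. Put $A_k=A(\eps_k)$. Then
$R_{A_k}(X_k)\to S_\sigma$, and hence $\altPhi_f(A_k,X_k)\to h(\sigma)$.
\end{lemma}

\begin{proof}
With respect to $z^\perp\oplus\mathbb Cz$, write
\[
R_k:=R_{A_k}(X_k)=\begin{pmatrix}R_k'&u_k\\u_k^*&\tau_k\end{pmatrix},
\qquad A_0=\begin{pmatrix}A_0'&0\\0&0\end{pmatrix}.
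\]
Since $\Tr(R_kA_0R_k)\le\Tr X_k$, the blocks $R_k'$ and $u_k$ are bounded.
Moreover,
\[
A_k^{1/2}R_kA_k^{1/2}=\bigl(A_k^{1/2}X_kA_k^{1/2}\bigr)^{1/2}
\longrightarrow\bigl(A_0^{1/2}X_0A_0^{1/2}\bigr)^{1/2}
=A_0^{1/2}S_0A_0^{1/2},
\]
so $R_k'\to S_0'$. As
$\det R_k=(\tau_k-u_k^*(R_k')^{-1}u_k)\det R_k'$ tends to $d\sigma$, the
numbers $\tau_k$ are bounded too.

Let $S$ be a limit point of $(R_k)$. Its upper left block is $S_0'$, and
$SA_0S=S_0A_0S_0$. Compare the upper right blocks in this identity. Since
$S_0'A_0'$ is invertible, $S$ and $S_0$ have the same off-diagonal blocks.
So $S=S_0+\tau zz^*$ for some $\tau$, and $\det S=d\sigma$ gives
$\tau=\sigma$.
\end{proof}

For $\eps,b,w>0$ consider
\begin{align*}
E_{\eps,b,w}(X)&:=\eps^{-1}\altPhi_f(B(\eps,b),X)+w\,\altPhi_f(A(\eps),X),
&&X\in\Pbar,\\
F_{b,w}(\sigma)&:=b^2\phi(\sigma/b)+w\,h(\sigma),&&\sigma\ge0.
\end{align*}
The first function is a positive multiple of $\mathcal E_f$ for a weighted
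pair of real matrices. If $\sigma$ minimizes the second, then comparison
with $F_{b,w}(b)$ gives
\begin{equation}\label{eq:localize}
s(1-s)(\sigma-b)^2\le b^2\phi(\sigma/b)\le wM.
\end{equation}
The next lemma, a statement of $\Gamma$-convergence type, reduces the matrix
problem to the scalar one.

\begin{lemma}\label{lem:gamma}
Let $\eps_k\to0$ and $(b_k,w_k)\to(b,w)\in(0,\infty)^2$, and let $X_k$
minimize $E_k:=E_{\eps_k,b_k,w_k}$. Put $A_k=A(\eps_k)$ and
$B_k=B(\eps_k,b_k)$. Then there is a minimizer $\sigma$ of $F_{b,w}$ such
that, along a subsequence,
\begin{gather*}
\sigma_{\eps_k}(X_k)\to\sigma,\qquad
\eps_k^{-1}\altPhi_f(B_k,X_k)\to b^2\phi(\sigma/b),\\
R_{A_k}(X_k)\to S_\sigma,\qquad
R_{B_k}(X_k)\to I+(\sigma/b-1)yy^*.
\end{gather*}
\end{lemma}

\begin{proof}
For $\tau\ge0$ the matrices $B_k$ and $B(\eps_k,\tau)$ commute, and their
divergence is $\eps_kb_k^2\phi(\tau/b_k)$. Lemma~\ref{lem:limit} therefore
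gives $E_k(B(\eps_k,\tau))\to F_{b,w}(\tau)$. Consequently
\begin{equation}\label{eq:limsup}
\limsup_kE_k(X_k)\le\inf F_{b,w}.
\end{equation}
Put $T_k=R_{B_k}(X_k)$. By \eqref{eq:coercive} and \eqref{eq:limsup},
\[
\bigl\|(T_k-I)X_0^{1/2}\bigr\|_{\rm HS}^2+\eps_kb_k^2\|(T_k-I)y\|^2
=O(\eps_k).
\]
So $T_k$ is bounded and $T_k-I$ tends to zero on $y^\perp$. As
$T_k\succeq0$, a subsequence converges to $I+(\sigma/b-1)yy^*$ for some
$\sigma\ge0$. Along it, $X_k=T_kB_kT_k\to X_0$ and
$\sigma_{\eps_k}(X_k)=b_k\det T_k\to\sigma$. By Lemma~\ref{lem:limit},
$R_{A_k}(X_k)\to S_\sigma$ and $\altPhi_f(A_k,X_k)\to h(\sigma)$. Since
$\phi\ge0$,
\[
\eps_k^{-1}\altPhi_f(B_k,X_k)\ge b_k^2\,y^*\phi(T_k)y
\longrightarrow b^2\phi(\sigma/b).
\]
Together with \eqref{eq:limsup}, this shows that $\sigma$ minimizes
$F_{b,w}$ and that the left-hand side converges to $b^2\phi(\sigma/b)$.
\end{proof}

\section{Barycenters}\label{sec:barycenters}

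\subsection{A necessary condition for uniqueness}

A unique barycenter depends continuously on the data. We show that if $h$
increases somewhere, the barycenter has to jump along a suitable path of
weighted pairs.

\begin{theorem}\label{thm:fixed}
Let $m\ge2$. Suppose that every weighted pair of real matrices in $\Pm$ has
exactly one barycenter. Then $\Lo m$ holds, and $G$ is $(m-1)$-concave.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:loewner} and~\ref{lem:h-monotone}, it is enough to prove
that $h$ is nonincreasing for every boundary triple of size $m$. Suppose
that this fails. Since $h$ is continuous, there are $0<\sigma_0<\sigma_1$
with $\Delta:=h(\sigma_1)-h(\sigma_0)>0$. Let
\[
\Omega:=\{(b,w)\in(0,\infty)^2:\ \sigma_1\text{ minimizes }F_{b,w}\}.
\]

We first show that $\Omega$ is bounded. If $(b,w)\in\Omega$, then
$F_{b,w}(\sigma_1)\le F_{b,w}(\sigma_0)$, that is,
\begin{equation}\label{eq:omega}
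w\Delta\le b^2\bigl(\phi(\sigma_0/b)-\phi(\sigma_1/b)\bigr).
\end{equation}
Since $\phi$ is nondecreasing on $[1,\infty)$, this forces $b>\sigma_0$.
Combining \eqref{eq:omega} with \eqref{eq:localize} gives
\[
\Delta\,\phi(\sigma_1/b)\le M\bigl(\phi(\sigma_0/b)-\phi(\sigma_1/b)\bigr).
\]
As $b\to\infty$, the left-hand side tends to $\Delta\phi(0)>0$ and the
right-hand side tends to $0$. So $b$ is bounded on $\Omega$, and by
\eqref{eq:omega} so is $w$. Choose $b_1>\sigma_1$ and $w_1>0$ with
\[
\Omega\subseteq(\sigma_0,b_1)\times(0,w_1).
\]
By \eqref{eq:localize}, there is $w_0\in(0,w_1)$ such that all minimizers of
$F_{\sigma_0,w_0}$ are smaller than $\sigma_1$ and all minimizers of
$F_{b_1,w_0}$ are larger than $\sigma_1$. Let $\gamma$ be the polygonal path
\[
(\sigma_0,w_0)\to(\sigma_0,w_1)\to(b_1,w_1)\to(b_1,w_0).
\]
It is a compact subset of $(0,\infty)^2$ and is disjoint from $\Omega$.

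By hypothesis, $E_{\eps,b,w}$ has a unique minimizer $X_\eps(b,w)$. For
fixed $\eps$, these minimizers are bounded on $\gamma$ by
\eqref{eq:coercive}. If parameters converge on $\gamma$, every limit point
of their minimizers is a minimizer for the limiting parameter. So
uniqueness makes $X_\eps$ continuous on $\gamma$.

By Lemma~\ref{lem:gamma}, for all small $\eps$ the number
$\sigma_\eps(X_\eps(b,w))$ is smaller than $\sigma_1$ at the start of
$\gamma$ and larger than $\sigma_1$ at its end. Hence it equals $\sigma_1$
at some $(b_\eps,w_\eps)\in\gamma$. Take $\eps_k\to0$ such that these points
converge. By Lemma~\ref{lem:gamma} again, their limit lies in $\Omega$. It
also lies on $\gamma$, a contradiction.
\end{proof}

\subsection{Existence in the open cone}

\begin{lemma}\label{lem:singular}
Assume that $q'$ is bounded on $(0,1)$. Suppose that a boundary triple of
size $m$ and a number $\kappa>0$ satisfy
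\begin{equation}\label{eq:attract}
\Tr\bigl(A_0D\phi(R)[zz^*]\bigr)\ge\kappa
\quad\text{for all $R\in\Pm$ sufficiently close to $S_0$}.
\end{equation}
Then some weighted pair in $\Pm$ has only singular barycenters.
\end{lemma}

\begin{proof}
The functions $\phi'$ and $\rho'$ are bounded on bounded subsets of
$(0,\infty)$. By \eqref{eq:DK}, $D\phi$ and $D\rho$ are bounded on bounded
subsets of $\Pm$. There is also $\Lambda>0$ with
$\phi(x)\ge\phi(0)-\Lambda x$ for all $x\ge0$. By \eqref{eq:attract},
$h(\sigma)\ge h(0)+\kappa\sigma$ on some interval $[0,\sigma_0]$ with
$\sigma_0>0$.

Fix $w>0$ with $4wM\le s(1-s)\sigma_0^2$, and let
$0<b<\min\{\sigma_0/2,\,w\kappa/\Lambda\}$. By \eqref{eq:localize}, the
minimizers of $F_{b,w}$ lie in $[0,\sigma_0]$. On this interval
\[
F_{b,w}(\sigma)-F_{b,w}(0)\ge(w\kappa-\Lambda b)\sigma,
\]
so $0$ is the only minimizer.

Suppose that the conclusion of the lemma is false. Choose $\eps_k\to0$ and
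minimizers $X_k\in\Pm$ of $E_{\eps_k,b,w}$. Use the notation of
Lemma~\ref{lem:gamma}, and put $R_k=R_{A_k}(X_k)$ and $T_k=R_{B_k}(X_k)$.
After passing to a subsequence,
\begin{equation}\label{eq:limits}
R_k\to S_0,\qquad T_k\to I-yy^*,\qquad
\eps_k^{-1}\altPhi_f(B_k,X_k)\to b^2\phi(0).
\end{equation}
We show that, if $b$ is small, $X_k$ cannot be a critical point for large
$k$. Below, $C_1,\dots,C_4$ are positive constants independent of $b$ and
$k$. Differentiating $RAR=X$ gives, for $A,X\in\Pm$ and $R=R_A(X)$,
\begin{equation}\label{eq:variation}
D_X\altPhi_f(A,X)[Y]=\Tr\bigl(A\,D\phi(R)[Z]\bigr),\qquad RAZ+ZAR=Y.
\end{equation}
The eigenvalues of $RA$ are positive, so the equation for $Z$ has the unique
solution
\begin{equation}\label{eq:lyapunov}
Z=\int_0^\infty e^{-uRA}\,Y\,e^{-uAR}\,du.
\end{equation}

\emph{Choice of direction.} We have $R_kA_k\to S_0A_0=S_1A_0$ and
$T_kB_k\to X_0$. Both limits are similar to positive semidefinite matrices
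of rank $m-1$. So each has $0$ as a simple eigenvalue, and its other
eigenvalues are positive. Let $\lambda_k$ and $\mu_k$ be the smallest
eigenvalues of $R_kA_k$ and $T_kB_k$, respectively. Both tend to zero. Since
$\det(T_kB_k)=db\det(R_kA_k)$, we get $\mu_k/\lambda_k\to C_1b$. Choose unit
vectors $\eta_k$ with $T_kB_k\eta_k=\mu_k\eta_k$. Then
$\eta_k\eta_k^*\to yy^*$. Put
\[
Y_k:=2\mu_k\eta_k\eta_k^*.
\]

\emph{The term with $A_k$.} Let $\Pi_k$ be the Riesz projection of $R_kA_k$
for $\lambda_k$. Since $S_0A_0z=0$ and $y^*S_0A_0=0$, we have
$\Pi_k\to zy^*/(y^*z)$. Cauchy's formula on a fixed contour around the
positive eigenvalues of $S_0A_0$ gives
\[
e^{-uR_kA_k}=e^{-u\lambda_k}\Pi_k+O(e^{-\beta u})
\]
for some $\beta>0$, uniformly for $u\ge0$ and large $k$. The solution
\eqref{eq:lyapunov} for $Y=Y_k$ is therefore
\[
Z_k=\frac{\mu_k}{\lambda_k}\,\Pi_k\eta_k\eta_k^*\Pi_k^*+O(\mu_k)
\longrightarrow C_2b\,zz^*.
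\]
By \eqref{eq:attract} and the boundedness of $D\phi(R_k)$,
\begin{equation}\label{eq:A-term}
\liminf_kD_X\altPhi_f(A_k,X_k)[Y_k]\ge C_2\kappa b.
\end{equation}

\emph{The term with $B_k$.} Here the solution in \eqref{eq:variation} is
exactly $Z=\eta_k\eta_k^*$. Put $V_k=(T_k-I)B_k^{1/2}$. The product rule for
$\phi(T)=(T-I)\rho(T)(T-I)$ gives, for large $k$,
\[
\bigl|D_X\altPhi_f(B_k,X_k)[Y_k]\bigr|
\le2\|V_k\|_{\rm HS}\,\|B_k^{1/2}\eta_k\|+C_3\|V_k\|_{\rm HS}^2.
\]
By \eqref{eq:coercive} and \eqref{eq:limits},
$\limsup_k\eps_k^{-1}\|V_k\|_{\rm HS}^2\le b^2/(s(1-s))$. Let $p$ be the
product of the nonzero eigenvalues of $X_0$. Then $\det B_k=\eps_kb^2p$,
$\det(T_kB_k)\sim\mu_kp$ and $\det T_k\sim\lambda_{\min}(T_k)$. Hence
\[
\|B_k^{1/2}\eta_k\|^2=\mu_k\,\eta_k^*T_k^{-1}\eta_k
\le\frac{\mu_k}{\lambda_{\min}(T_k)}\sim\eps_kb^2.
\]
It follows that
\begin{equation}\label{eq:B-term}
\limsup_k\eps_k^{-1}\bigl|D_X\altPhi_f(B_k,X_k)[Y_k]\bigr|\le C_4b^2.
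\end{equation}

Since $DE_{\eps_k,b,w}(X_k)[Y_k]=0$, inequalities \eqref{eq:A-term} and
\eqref{eq:B-term} give $wC_2\kappa\le C_4b$. This is false for small $b$.
\end{proof}

\begin{theorem}\label{thm:existence}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $q'$ is unbounded on $(0,1)$, then every barycenter of
every data set is positive definite.
\item[\rm(b)] If $q'$ is bounded on $(0,1)$ and $\Lo m$ fails, then some
weighted pair in $\mathbb P_{m+1}$ has only singular barycenters.
\item[\rm(c)] If $q'(x)\to0$ as $x\downarrow0$, then some weighted pair in
$\mathbb P_2$ has only singular barycenters.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\psi=q-q(0)$, an increasing function. Concavity of $f$ gives
\begin{equation}\label{eq:qprime}
0\le q'(x)\le2f(x)\frac{f(x)-f(0)}x\le\frac{2\psi(x)}x,
\end{equation}
so $\limsup_{x\downarrow0}\psi(x)/x=\infty$. Let $X\in\Pbar$ be singular,
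and put $R_j(\tau)=R_{A_j}(X+\tau^2I)$. The matrix square root is monotone
and H\"older continuous with exponent $1/2$. Hence, for some $a>0$,
\[
R_j(\tau)=R_j(0)+O(\tau),\qquad
R_j(\tau)\succeq\tau A_j^{-1/2}\succeq a\tau I.
\]
Choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and
vanishes at the nonzero eigenvalues of all $R_j(0)$. The function
$(1-\chi)\psi$ is smooth on $[0,\infty)$, so its values at $R_j(\tau)$ and
$R_j(0)$ differ by $O(\tau)$. Also $(\chi\psi)(R_j(0))=0$. For small $\tau$,
the positive semidefinite matrix $(\chi\psi)(R_j(\tau))$ has the eigenvalue
$\psi(\lambda_{\min}(R_j(\tau)))\ge\psi(a\tau)$. Therefore
\[
\mathcal E_f(X+\tau^2I)-\mathcal E_f(X)
\le O(\tau)-\psi(a\tau)\sum_jw_j\lambda_{\min}(A_j).
\]
This is negative for suitable small $\tau$, so $X$ is not a barycenter.

(b) There are distinct $x_1,\dots,x_m>0$ and $\xi\in\mathbb R^m$ with
$\sum_i\xi_i=0$ and $\sum_{i,j}\xi_i\xi_j\phi[x_i,x_j]>0$. In size $m+1$,
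take
\[
S_0=\diag(0,x_1,\dots,x_m),\qquad z=\frac{(1,\dots,1)^T}{\sqrt{m+1}},
\qquad v=(0,\xi_1,\dots,\xi_m)^T,
\]
and $A_0=vv^*+\delta(I-zz^*)$ with $\delta>0$. This is a boundary triple.
Let $R\to S_0$ in $\mathbb P_{m+1}$. Its eigenvalues $r_0,\dots,r_m$ tend to
$0,x_1,\dots,x_m$, and its eigenprojections $P_i$ tend to the coordinate
projections. Hence
\[
v^*D\phi(R)[zz^*]v=\sum_{i,j=0}^m\phi[r_i,r_j](v^*P_iz)(z^*P_jv)
\longrightarrow\frac1{m+1}\sum_{i,j=1}^m\xi_i\xi_j\phi[x_i,x_j],
\]
because the divided differences are bounded and $v^*P_0z\to0$. The remaining
part of $A_0$ contributes $O(\delta)$, uniformly for $R$ near $S_0$. So
\eqref{eq:attract} holds for small $\delta$, and Lemma~\ref{lem:singular}
applies.

(c) Now $\phi$ is $C^1$ on $[0,\infty)$, with
$\phi'(0)=\phi'(1)=\phi(1)=0$. Take $S_0=\diag(0,1)$, $z=2^{-1/2}(1,1)^T$
and $A_0=vv^*$ with $v=(1,-1)^T$. As $R\to S_0$, the left-hand side of
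\eqref{eq:attract} tends to
$\frac12(\phi'(0)+\phi'(1))-\phi[0,1]=\phi(0)>0$. Apply
Lemma~\ref{lem:singular}.
\end{proof}

\section{One-sided and exact data processing}\label{sec:dpi}

By a \emph{pinching} we mean a map $Y\mapsto\frac12(Y+UYU)$, where $U$ is a
Hermitian unitary matrix.

\begin{theorem}\label{thm:main}
The following conditions are equivalent, where {\rm(i)--(vi)} are required
for every size $m$.
\begin{enumerate}
\item[\rm(i)] Inequality \eqref{eq:dpi} holds for all $A,B\in\Pm$ and all
unital positive trace-preserving maps $\Psi:\Mm\to\Mm$ with $\Psi(A)=A$.
\item[\rm(ii)] Inequality \eqref{eq:dpi} holds for all $A,B\in\Pm$ and all
pinchings with $\Psi(A)=A$.
\item[\rm(iii)] For each $A\in\Pm$, the function $\altPhi_f(A,\cdot)$ is
convex on $\Pm$.
\item[\rm(iv)] Every data set has exactly one barycenter, and it is positive
definite.
\item[\rm(v)] For every weighted pair, $\mathcal E_f$ has exactly one
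minimizer over $\Pbar$.
\item[\rm(vi)] For every weighted pair, $\mathcal E_f$ has exactly one
minimizer over $\Pm$.
\item[\rm(vii)] The residual $G$ in \eqref{eq:residual} is operator
monotone.
\item[\rm(viii)] The function $-\rho_f$ is operator monotone.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:loewner}, each of (vii) and (viii) says that $\Lo m$ holds
for all $m$.

An operator monotone function on $(0,\infty)$ is operator concave. So (vii)
implies (iv) by Proposition~\ref{prop:known}(d), and (iv) implies (v) and
(vi). Theorem~\ref{thm:fixed} shows that (v) implies (vii). Assume (vi). If
$q'$ is unbounded on $(0,1)$, then Theorem~\ref{thm:existence}(a) gives (v).
If it is bounded, then Theorem~\ref{thm:existence}(b) gives $\Lo m$ for all
$m$. Thus (iv)--(viii) are equivalent.

Clearly (i) implies (ii). Assume (ii), and let $U$ interchange the summands
of $\mathbb C^m\oplus\mathbb C^m$. The corresponding pinching fixes
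$A\oplus A$. It sends $B_1\oplus B_2$ to $B\oplus B$, where
$B=\frac12(B_1+B_2)$. Hence
\begin{equation}\label{eq:doubling}
2\altPhi_f(A,B)\le\altPhi_f(A,B_1)+\altPhi_f(A,B_2),
\end{equation}
and (iii) follows by continuity.

Assume (iii), and fix a boundary triple. The functions
$\tau\mapsto\altPhi_f(A(\eps),X_0+\eps\tau yy^*)$ are convex on
$(0,\infty)$. By Lemma~\ref{lem:limit} they converge to $h(\sqrt\tau)$ as
$\eps\downarrow0$. A bounded convex function on $(0,\infty)$ is
nonincreasing. So Lemma~\ref{lem:h-monotone} gives $\Lo m$ for all $m$,
which is (vii).

It remains to deduce (i) from (vii). We use Choi's inequality \cite{Choi}:
if $\Psi$ is unital and positive and $g$ is operator concave on an interval
containing the spectrum of the Hermitian matrix $Y$, then
$\Psi(g(Y))\preceq g(\Psi(Y))$. In particular $\Psi(Y^2)\succeq\Psi(Y)^2$.
We first recall the standard multiplicative-domain argument. Let $H$ be
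Hermitian with $\Psi(H)=H$. Then $\Psi(H^2)\succeq H^2$, and equality holds
because the traces agree. Apply $\Psi(Y^2)\succeq\Psi(Y)^2$ to $H+tY$ and
let $t\to0$ from both sides. This gives
\[
\Psi(H\circ Y)=H\circ\Psi(Y),\qquad\text{where }H\circ Y:=HY+YH.
\]
By induction $\Psi$ fixes all powers of $A$, hence all functions of $A$.
Taking traces with $H=A$ gives $\Tr(A\Psi(Y))=\Tr(AY)$. Since
$2HYH=H\circ(H\circ Y)-H^2\circ Y$, we also have $\Psi(HYH)=H\Psi(Y)H$ for
$H=A^{\pm1/2}$.

Put $R=R_A(B)$. Choi's inequality for the square root now yields
\[
R_A(\Psi(B))=A^{-1/2}\,\Psi\bigl(A^{1/2}BA^{1/2}\bigr)^{1/2}A^{-1/2}
\succeq\Psi(R).
\]
As $G$ is operator monotone and operator concave,
\[
G\bigl(R_A(\Psi(B))\bigr)\succeq G(\Psi(R))\succeq\Psi(G(R)).
\]
Taking the trace against $A$ and using \eqref{eq:master} proves (i).
\end{proof}

Theorems~\ref{thm:existence} and~\ref{thm:main} together give the following
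description.

\begin{corollary}\label{cor:trichotomy}
Exactly one of the following cases occurs.
\begin{enumerate}
\item[\rm(I)] $G$ is operator monotone. Every data set has a unique
barycenter, and it is positive definite.
\item[\rm(II)] $G$ is not operator monotone and $q'$ is unbounded on
$(0,1)$. All barycenters are positive definite, and some weighted pair has
at least two.
\item[\rm(III)] $G$ is not operator monotone and $q'$ is bounded on $(0,1)$.
Some weighted pair has no positive definite barycenter, and some weighted
pair has at least two barycenters.
\end{enumerate}
\end{corollary}

\begin{remark}
Consider the power means $f(x)=((1-s)+sx^p)^{1/p}$. If $0<p<1$, then $q'$ is
unbounded near $0$. Moreover $G$ grows like $x^{2-p}$, so it is not concave.
By Theorems~\ref{thm:fixed} and~\ref{thm:existence}(a), some weighted pair
in $\mathbb P_2$ has two positive definite barycenters. If $-1\le p<0$, then
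$q(x)=O(x^2)$ near $0$, so $q'(x)\to0$ by \eqref{eq:qprime}. By
Theorem~\ref{thm:existence}(c), some weighted pair in $\mathbb P_2$ has no
positive definite barycenter. The same conclusion holds for $f(x)=x^t$ with
$1/2<t<1$.
\end{remark}

To treat the first argument, let $\tilde f(x)=xf(1/x)$. This function again
satisfies our standing assumptions, with $\tilde f'(1)=1-s$. From
$R_B(A)=R_A(B)^{-1}$ we obtain
\begin{equation}\label{eq:transpose}
\altPhi_f(A,B)=\altPhi_{\tilde f}(B,A),\qquad
\rho_{\tilde f}(x)=\rho_f(1/x).
\end{equation}
The first identity also extends $\altPhi_f(\cdot,B)$ continuously to
$\Pbar$. By Theorem~\ref{thm:main}, the mirror images of (i)--(vi) hold
exactly when $\rho_f$ is operator monotone. Both versions hold exactly when
$\rho_f$ is constant, which is the exact-DPI class. The next theorem shows
that small sizes detect this conjunction. A \emph{real qubit state} will
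mean a real matrix in $\mathbb P_2$ of trace one.

\begin{theorem}\label{thm:two-sided}
The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\altPhi_f$ satisfies exact DPI.
\item[\rm(ii)] On real qubit states, $\altPhi_f$ is convex in each argument
separately.
\item[\rm(iii)] Inequality \eqref{eq:dpi} holds for all $A,B\in\mathbb P_4$
and all pinchings that fix $A$ or fix $B$.
\item[\rm(iv)] For every weighted pair of real matrices in $\mathbb P_2$,
each of the functions $\sum_jw_j\altPhi_f(A_j,X)$ and
$\sum_jw_j\altPhi_f(X,A_j)$ has exactly one minimizer over
$\overline{\mathbb P}_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), $\rho_f$ is constant. Then Theorem~\ref{thm:main}, applied to $f$
and $\tilde f$, gives (ii)--(iv). The argument for \eqref{eq:doubling},
applied to each variable, shows that (iii) implies (ii). We claim that each
of (ii) and (iv) implies
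\begin{equation}\label{eq:third}
\phi[x_1,x_1,x_2,x_2]\le0,\qquad0<x_1<1<x_2.
\end{equation}
For (iv), this follows from Theorem~\ref{thm:fixed} and
\eqref{eq:reduction} with $m=2$.

Assume (ii). Choose $a_1,a_2>0$ with $a_1+a_2=a_1x_1^2+a_2x_2^2=1$. Put
\[
v=(\sqrt{a_1},-\sqrt{a_2})^T,\qquad z=(\sqrt{a_2},\sqrt{a_1})^T,\qquad
A_0=vv^*,
\]
and define $S_0$ by \eqref{eq:fibre} with $R=\diag(x_1,x_2)$. For this
boundary triple, $\Tr A_0=\Tr X_0=1$. The two arguments in
\[
\tau\longmapsto
\altPhi_f\bigl(A(\eps),\,(1+\eps\theta-\eps\tau)X_0+\eps\tau yy^*\bigr)
\]
both have trace $1+\eps\theta$. By (ii) and homogeneity, this function is
convex on $(0,1/\eps)$. By Lemma~\ref{lem:limit} it converges to
$h(\sqrt\tau)$, which is therefore convex and bounded, hence nonincreasing.
Thus
\[
0\ge h'(\sigma_*)=a_1a_2(x_1-x_2)^2\,\phi[x_1,x_1,x_2,x_2],
\]
and the claim is proved.

Letting one node tend to $1$ in \eqref{eq:third} gives
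$\rho_f'(x)=\phi[1,1,x,x]\le0$ for all $x>0$. Conditions (ii) and (iv) are
unchanged when $f$ is replaced by $\tilde f$, so $\rho_{\tilde f}$ is
nonincreasing as well. By \eqref{eq:transpose}, $\rho_f$ is constant, and
Proposition~\ref{prop:known}(b) gives (i).
\end{proof}

\section{Sharpness in a fixed matrix size}\label{sec:sharp}

We recall two tools. For a smooth function $g$ on $(0,\infty)$ and
$\nu\in\{1,2\}$, consider the Hankel matrices
\begin{equation}\label{eq:hankel}
\Bigl(\frac{g^{(i+j+\nu)}(x)}{(i+j+\nu)!}\Bigr)_{i,j=0}^{n-1},\qquad x>0.
\end{equation}
The function $g$ is $n$-monotone if and only if they are all positive
semidefinite for $\nu=1$ (Dobsch and Donoghue \cite{Donoghue}). It is
$n$-concave if and only if they are all negative semidefinite for $\nu=2$
(Hansen--Tomiyama \cite{HT} and Hein\"avaara \cite{H18}).

Next, let $g$ be real analytic, let $x_1,\dots,x_m>0$ be distinct, and let
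$\xi\in\mathbb R^m$. Put $p(x)=\sum_i\xi_i\prod_{l\ne i}(x-x_l)$. As in
\cite{H19}, Cauchy's formula for divided differences gives
\begin{align}
\sum_{i,j}\xi_i\xi_j\,g[x_i,x_j]&=(gp^2)[x_1,x_1,\dots,x_m,x_m],
\label{eq:p-loewner}\\
\sum_{i,j}\xi_i\xi_j\,g[x_i,x_j,t]&=(gp^2)[x_1,x_1,\dots,x_m,x_m,t].
\label{eq:p-kraus}
\end{align}

\begin{theorem}\label{thm:sharp}
Let $m\ge2$.
\begin{enumerate}
\item[\rm(a)] For some $f$, the residual $G$ is $(m-1)$-concave and a
weighted pair in $\Pm$ has at least two barycenters. For this $f$,
uniqueness first fails in size $m$.
\item[\rm(b)] For some $f$, every data set of size $m$ has a unique
barycenter, which is positive definite, and $G$ is not $m$-concave.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The family of examples.} Given an integer $N$ and $\alpha,\omega>0$,
put $u=1+x$ and
\[
g(x)=u^{1/2}\bigl(1+\beta\cos(\omega\log u)\bigr),\qquad
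\beta=\alpha\Bigl|\binom{1/2+\mathrm i\omega}N\Bigr|^{-1}.
\]
After fixing these parameters, we choose a small $\delta>0$ and define $f$
by
\[
f(x)^2=\frac{x+\delta(g(x)-g(0))}{1+\delta(g(1)-g(0))}.
\]
Let us check that $f$ is operator monotone. The function
$\psi(\zeta)=(g(\zeta)-g(0))/\zeta$ is bounded and holomorphic on
$\mathbb C\setminus(-\infty,-1]$. So
$\ell(\lambda)=\log(1+\delta\psi(e^\lambda))$ is holomorphic and $O(\delta)$
on the strip $|\operatorname{Im}\lambda|<\pi$, and it is real on
$\mathbb R$. Cauchy's estimate on $|\operatorname{Im}\lambda|\le\pi/2$, and
the uniform bound elsewhere, give
$|\operatorname{Im}\ell(\lambda)|\le\frac12|\operatorname{Im}\lambda|$ for
small $\delta$. Up to a positive factor,
$f(e^\lambda)=\exp(\frac12(\lambda+\ell(\lambda)))$. Hence $f$ maps the
upper half-plane into itself, and it is operator monotone by Loewner's
theorem. It is normalized and comparable to $\sqrt x$. So $c=0$, and $G=f^2$
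is a positive multiple of $g$ plus an affine function.

The matrices \eqref{eq:hankel} are congruent to $(g_{i+j+\nu}(x))$, where
\[
g_k(x):=u^{k-1/2}\,\frac{g^{(k)}(x)}{k!}
=\binom{1/2}k+\beta\operatorname{Re}
\Bigl(\binom{1/2+\mathrm i\omega}ku^{\mathrm i\omega}\Bigr).
\]
For $k<N$ we have $g_k\to\binom{1/2}k$ uniformly as $\omega\to\infty$. The
range of $g_N-\binom{1/2}N$ is exactly $[-\alpha,\alpha]$. Let
$H_\nu=\bigl(\binom{1/2}{i+j+\nu}\bigr)_{i,j=0}^{m-1}$. The integral
representation of the square root gives, for
$a=(a_0,\dots,a_{m-1})\in\mathbb R^m$,
\begin{equation}\label{eq:moments}
a^TH_\nu a=\frac{(-1)^{\nu+1}}\pi\int_0^\infty
\Bigl(\sum_ia_i\Bigl(\frac{-1}{1+\lambda}\Bigr)^i\Bigr)^2
\frac{\lambda^{1/2}\,d\lambda}{(1+\lambda)^{\nu+1}}.
\end{equation}
Thus $H_1\succ0$ and $H_2\prec0$.

\emph{Proof of {\rm(a)}.} Take $N=2m-1$ and $\alpha=1$. The criterion for
$(m-1)$-concavity involves only derivatives of order less than $N$, so it
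holds for large $\omega$. On the other hand, $g^{(2m-1)}<0$ on some
interval. Choose distinct nodes there and put
$\xi_i=\prod_{l\ne i}(x_i-x_l)^{-1}$. Then $p\equiv1$ and $\sum_i\xi_i=0$,
and \eqref{eq:p-loewner} is negative. So $\Lo m$ fails. Now apply
Theorem~\ref{thm:fixed} in size $m$ and Proposition~\ref{prop:known}(d) in
the smaller sizes.

\emph{Proof of {\rm(b)}.} Take $N=2m$. Let $\alpha_1$ be the minimum of
$-a^TH_2a$ subject to $a_{m-1}=1$. Let $\alpha_2$ be the minimum under the
additional constraint $a_0=0$. By \eqref{eq:moments}, the unique minimizer
for $\alpha_1$ is the coefficient vector of a monic orthogonal polynomial
for a measure on $(-1,0)$. Its zeros lie in that interval, so $a_0\ne0$.
Hence $\alpha_1<\alpha_2$. Fix $\alpha\in(\alpha_1,\alpha_2)$.

The form $a^TH_2a+\alpha a_{m-1}^2$ takes a positive value, but it is
negative definite on $\{a_0=0\}$. It therefore becomes negative definite
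after subtracting $Ka_0^2$ for some $K>0$. Consequently, for large $\omega$,
the function $g$ is $m$-monotone, is not $m$-concave, and satisfies
\[
\sum_{i,j}a_ia_j\,g_{i+j+2}(x)\le Ka_0^2\qquad(x>0,\ a\in\mathbb R^m).
\]
Take $a_i=u^{-i}p^{(m-1-i)}(x)/(m-1-i)!$, so that $a_0=\sum_i\xi_i$. By the
Leibniz rule,
\[
\frac{(gp^2)^{(2m)}(x)}{(2m)!}\le K(1+x)^{-3/2}\Bigl(\sum_i\xi_i\Bigr)^2.
\]
By the Hermite--Genocchi formula, \eqref{eq:p-kraus} is the average of the
left-hand side over convex combinations of the $2m+1$ nodes, with weights
uniformly distributed on the simplex. The weight $\vartheta$ of the node $t$
has density at most $2m$, and
$\int_0^1(1+\vartheta t)^{-3/2}d\vartheta\le2/t$. Hence, with $J$ the
all-ones matrix,
\begin{equation}\label{eq:slack}
\bigl(g[x_i,x_j,t]\bigr)_{i,j=1}^m\preceq\frac{4mK}t\,J.
\end{equation}
By continuity this holds for all positive nodes.

Let $A,X\in\Pm$ and let $Y\ne0$ be Hermitian. Choose a basis in which
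$R=R_A(X)=\diag(r_1,\dots,r_m)$, and expand
$R_A(X+tY)=R+tZ-t^2W+O(t^3)$. The Riccati equation gives $Z\ne0$ and
$RAW+WAR=ZAZ$. So $W\succeq0$ by \eqref{eq:lyapunov}, and
\[
2\Tr(AW)=\Theta:=\Tr(R^{-1}ZAZ)>0.
\]
The coefficient of $t^2$ in
$\Tr\bigl(A\,(\mathrm{id}+\delta g)(R_A(X+tY))\bigr)$ is
\[
-\frac\Theta2-\delta\Tr\bigl(A\,Dg(R)[W]\bigr)
+\delta\sum_l\sum_{i,j}A_{ji}Z_{il}Z_{lj}\,g[r_i,r_j,r_l].
\]
Here $Dg(R)[W]\succeq0$, because $g$ is $m$-monotone. For each $l$, the
matrix $(A_{ji}Z_{il}Z_{lj})_{i,j}$ is positive semidefinite, and the sum of
its entries is $(ZAZ)_{ll}$. By \eqref{eq:slack}, the coefficient is at most
$(4mK\delta-\frac12)\Theta$. So $\mathcal E_f$ is strictly convex on $\Pm$
as soon as $8mK\delta<1$.

Finally, let $X$ be singular and replace it by $X+\tau^2I$. The term
$\Tr(Ag(R_A(X)))$ does not decrease, since $g$ is $m$-monotone. By Weyl's
inequalities, $\Tr(AR_A(X))=\Tr(A^{1/2}XA^{1/2})^{1/2}$ increases by at
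least $\tau\lambda_{\min}(A)^{1/2}$. The trace of $X$ increases only by
$m\tau^2$. So $\mathcal E_f$ decreases for small $\tau$, and $X$ is not a
barycenter. By Proposition~\ref{prop:known}(c) and strict convexity, there
is exactly one barycenter, and it lies in $\Pm$.
\end{proof}

\section{Concluding remarks}

The single function $\rho_f$ governs data processing, convexity and
uniqueness of barycenters. In the second argument of $\altPhi_f$, these
properties hold in all sizes exactly when $-\rho_f$ is operator monotone. In
the first argument, they hold exactly when $\rho_f$ is operator monotone.
The exact-DPI class of \cite{VSO} is the intersection of the two classes.
The intersection is detected in size two, whereas no fixed size detects
either class by uniqueness of barycenters.

For one prescribed size $m\ge2$, we have shown that the functions with
unique barycenters lie strictly between those with an $m$-concave residual
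and those with an $(m-1)$-concave residual. We have not found an exact
description of this intermediate class.

\end{document}
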